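\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gf}[1]{\mathbf{G}^{#1}}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\U}{\,\mathbf{U}\,}
\newcommand{\mdp}{\mathcal{M}}
\newcommand{\comp}{\mathcal{E}}
\newcommand{\mode}{\mathfrak{m}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}[1]{\mathsf{#1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Safe}{\mathit{Safe}}

\title{The Decidability Frontier of Frequency LTL\\ in Markov Decision Processes}
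\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frequency LTL (fLTL) adds to LTL an operator $\Gf{p}$, which requires a formula
to hold on a set of positions of lower density at least $p$. Forejt and
Kr\v{c}\'al solved controller synthesis for Markov decision processes when all
bounds $p$ equal $1$ and no frequency operator is negated, and conjectured that
the problem remains decidable for smaller bounds.

We refute this conjecture and determine the exact status of the problem.
Synthesis for fLTL is $\Sigma^0_2$-complete. Without negated frequency operators
it is $\Pi^0_1$-complete, already for one fixed formula $\Gf{p}\varphi$ with any
rational $0<p<1$. If only the bounds $0$ and $1$ occur, then the restriction on
negation can be dropped and the problem is 2EXPTIME-complete, as it is for LTL.
Finally, the whole logic can be handled algorithmically if an arbitrarily small
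error in the frequency bounds is tolerated.
\end{abstract}

\section{Introduction}

Markov decision processes (MDPs) model systems whose evolution depends both on
chance and on the decisions of a controller. A basic task of probabilistic
verification is \emph{controller synthesis}: to find out whether the decisions
can be made so that a specification holds with a prescribed probability. For
specifications in Linear Temporal Logic (LTL) this problem is
2EXPTIME-complete~\cite{CY95}.

LTL can demand that all requests are served, or that infinitely many are, but
not that most of them are. \emph{Frequency LTL} (fLTL)~\cite{FK15} provides for
this the operator $\Gf{p}$. A run $\omega$ with suffixes
$\omega(0),\omega(1),\ldots$ satisfies $\Gf{p}\varphi$ if
\begin{equation}\label{eq:sem}
 \liminf_{n\to\infty}\frac1n\,\bigl|\{k<n \mid \omega(k)\models\varphi\}\bigr|\ \ge\ p .
\end{equation}
This resembles a mean-payoff objective, except that the reward of a position may
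depend on an unbounded part of the future. A single random event can therefore
settle the rewards of arbitrarily many positions at once.

For an example, consider a server with a state labelled $\ap a$, in which it may
either wait or flush its buffer. A flush leads with probability $1/2$ to a state
labelled $\ap b$ (success) and otherwise to an unlabelled state (failure). Both
return to the first state. The formula
\begin{equation}\label{eq:example}
 \Gf{1/2}(\ap a\U\ap b)\ \wedge\ \neg\Gf{0.01}\neg(\ap a\U\ap b)
\end{equation}
asks that the running success rate has limit inferior at least $1/2$ and limit
superior above $0.99$. Flushing regularly violates the second requirement.
Repeatedly staking most of the history on one flush violates the first. We will
see that the formula can nevertheless be satisfied almost surely.

\paragraph{Related work}
Forejt and Kr\v{c}\'al~\cite{FK15} gave algorithms for Markov chains with the
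whole of fLTL, and for MDPs with the fragment 1-fLTL, where all bounds are $1$
and negation applies only to atomic propositions. They expected the problem for
MDPs to be decidable for other bounds too. Forejt, Kr\v{c}\'al and
K\v{r}et\'insk\'y~\cite{FKK15} allowed arbitrary bounds and negations, provided
that $\mathbf U$ does not occur inside $\mathbf G$ or a frequency operator.
Baier, Bertrand, Piribauer and Sankur~\cite{BBPS19} computed optimal long-run
probabilities of $\ap a\U\ap b$.

Closest to our lower bounds is the work of Piribauer and Baier~\cite{PB20}. For
the objective that the lower frequency of $\varphi$ strictly exceeds a given
bound, they proved decidability when $\varphi=\ap a\U\ap b$. For another fixed
$\varphi$ they gave a reduction from the Positivity problem for linear
recurrence sequences, whose own decidability is unknown. Decidability for fLTL
is recorded as open in~\cite{PB24}.

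Undecidability is known for logics with a frequency or averaging
\emph{until}~\cite{BDL12,BMM14}, and for two-player games with Boolean
combinations of mean-payoff conditions~\cite{Vel15}. Neither feature is present
here. Indeed, a logic similar to fLTL is decidable on non-stochastic
systems~\cite{THHY12}, and so are multiple mean-payoff objectives on
MDPs~\cite{BBCFK14,FKK15}.

\paragraph{Our contributions}
We classify controller synthesis for fLTL as follows.
\begin{center}
\begin{tabular}{ll}
\hline
formulas & controller synthesis\\
\hline
all of fLTL & $\Sigma^0_2$-complete\\
all frequency operators positive & $\Pi^0_1$-complete\\
all frequency operators negative & $\Sigma^0_1$-complete\\
all bounds in $\{0,1\}$, arbitrary negation & 2EXPTIME-complete\\
\hline
\end{tabular}
\end{center}
Undecidability holds for each single rational bound in $(0,1)$. Thus
\emph{synthesis for fLTL over a given set of frequency bounds is decidable if
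and only if that set is contained in $\{0,1\}$}. The last row extends the main
theorem of~\cite{FK15}, and our proof does not depend on that theorem. We also
show that optimal strategies always exist, that the optimal probability is
rational, and that the whole logic can be solved up to any positive tolerance in
the frequency bounds.

The lower bounds (Section~\ref{sec:lower}) come from Hilbert's tenth problem.
The upper bounds (Section~\ref{sec:upper}) all follow from one characterisation
by two convex sets: the frequencies that a controller can sustain, and those
that it can reach with some luck.

\section{Preliminaries}

We write $\Nset=\{0,1,\ldots\}$. For a vector $x$, $\|x\|$ is its maximum norm,
and for $x\in\Nset^k$ we put $|x|=\sum_i x_i$.

\paragraph{Markov decision processes}
An MDP $\mdp=(S,A,\Delta)$ has finite sets of states and actions, and a partial
function $\Delta$ assigning rational distributions on $S$ to state--action
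pairs. Every state has an available action. A \emph{run} is an infinite path
$\omega=s_0a_0s_1a_1\cdots$, and $\omega(k)$ is its suffix from $s_k$. A
\emph{history} $h$ is a finite path, and its length $|h|$ is its number of
steps. The prefix of length $n$ of a run is denoted by $h_n$.

A \emph{strategy} $\sigma$ maps histories to distributions on available actions.
With an initial state it induces a probability measure $\Prb_\sigma$ on runs. We
freely let strategies remember private random choices; by conditioning on the
history, this gives no new measures. The \emph{uniform} strategy picks all
available actions with equal probability.

An \emph{end component} is a strongly connected sub-MDP, and a MEC is a maximal
one. A step is \emph{transient} if its state--action pair is in no end
component. A path of positive length without transient steps lies in one MEC. We
use the following standard facts~\cite{BK08,Wil91}.
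\begin{description}
\item[(F1)] For each MDP there are $c$ and $\lambda<1$ such that, for all
strategies and initial states, $b$ or more transient steps occur with
probability at most $c\lambda^b$. (Collapsing the MECs and keeping only the
transient pairs leaves no end component.) So almost every run eventually stays
in a MEC.
\item[(F2)] Maximal reachability probabilities, and maximal expected
non-negative terminal payoffs, are rational, attained, and computable in
polynomial time.
\item[(F3)] If $X_1,X_2,\ldots$ are adapted to a filtration $(\mathcal F_j)$ and
have uniformly bounded second moments, then
$\sum_{j\le n}(X_j-\Ex(X_j\mid\mathcal F_{j-1}))=o(n)$ almost surely. If
$|X_j|\le c$, this sum exceeds $\eps n$ with probability at most
$e^{-\eps^2n/(8c^2)}$ (Azuma's inequality).
\item[(F4)] For a measurable set $W$ of runs, $\Prb_\sigma(W\mid h_n)$ converges
almost surely to the indicator of $W$ (L\'evy's zero-one law).
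\end{description}

\paragraph{Frequency LTL}
Formulas are generated by
\[
 \varphi::=\alpha\mid\neg\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid
 \varphi\U\varphi\mid\Gf p\varphi ,
\]
with $\alpha$ an atomic proposition and $p\in[0,1]$ rational. They are evaluated
on runs through a valuation $\nu$ of states, using~\eqref{eq:sem} and the usual
semantics of LTL. An occurrence of a subformula is \emph{positive} if it is
under an even number of negations, and \emph{negative} otherwise. A formula is
called positive (negative) if all its frequency operators are.

\begin{definition}[Controller synthesis]
Given an MDP with a valuation and an initial state, a formula $\psi$ and a
rational $\vartheta$, decide whether some strategy $\sigma$ has
$\Prb_\sigma(\psi)\ge\vartheta$.
\end{definition}
We write $\val(\psi)=\sup_\sigma\Prb_\sigma(\psi)$.

\paragraph{Diophantine sets}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat93}, there is an
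integer polynomial $D_c(x_1,\ldots,x_m)$ in the variables $c,x_1,\ldots,x_m$
such that program $c$ halts on input $n$ iff $D_c(n,x_2,\ldots,x_m)$ has a zero
in $\Nset^{m-1}$. Non-emptiness of the domain of a program is
$\Sigma^0_1$-complete, and non-totality is $\Sigma^0_2$-complete~\cite{Rog67}.
Hence, with $c$ as the input,
\begin{itemize}
\item ``$D_c$ has a zero in $\Nset^m$'' is $\Sigma^0_1$-complete, and
\item ``for some $n$, $D_c(n,\cdot)$ has no zero in $\Nset^{m-1}$'' is
$\Sigma^0_2$-complete.
\end{itemize}
We fix this polynomial and a bound $e\ge1$ on its degree.

\section{Undecidability of controller synthesis}\label{sec:lower}

Put $k=m+4e$ and
\[
 \varphi=\bigvee_{i=1}^{2k+1}\bigl(\ap{acc}_i\wedge((\neg\ap{end})\U\ap{pay}_i)\bigr).
\]

\begin{theorem}\label{thm:lower}
Let $0<p<1$ be rational. Controller synthesis with $\vartheta=1$ is
\begin{enumerate}
\item $\Pi^0_1$-hard for the fixed formula $\Gf p\varphi$,
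\item $\Sigma^0_1$-hard for the fixed formula $\neg\Gf p\varphi$,
\item $\Sigma^0_2$-hard for the fixed formula
$\Gf p\varphi\wedge\neg\Gf1\neg\ap{mark}$.
\end{enumerate}
In all instances produced by the reductions, the optimal probability is $0$ or~$1$.
\end{theorem}

We describe a finite MDP, called a \emph{round}, in which the controller earns a
payoff. We then express the average payoff of repeated rounds as the frequency
of $\varphi$.

Two ideas are taken from~\cite{PB20}: letting the controller decide after a
random number has been accumulated, and representing weights by positions with a
pending until formula. Evaluating a polynomial by a probabilistic automaton that
reads its arguments in unary is also a known technique; see~\cite{Bel19}. To
these we add a test for the equality of two random vectors and, for the
non-strict bound in $\Gf p$, a way to count the \emph{non}-zeros of a polynomial
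with rational total weight.

\paragraph{The round}
The parameters are a rational $\theta$ and integer polynomials $F_0,F_1$ in $k$
variables. Write
$F_b(z)=\sum_\alpha c_{b,\alpha}\prod_{i}\binom{z_i}{\alpha_i}$, a finite sum
over $\alpha\in\Nset^k$. Fix a positive integer $Z\ge\sum_\alpha|c_{b,\alpha}|$
for both $b$. To \emph{draw} a number means to start from $0$ and increment
until a fair coin says stop, so that $j$ has probability $2^{-j-1}$.
\begin{enumerate}
\item Draw $x_1$. The controller chooses $b\in\{0,1\}$. If $b=1$, the round is
\emph{marked}.
\item Draw $x_2,\ldots,x_k$. The controller \emph{bets} or \emph{passes}.
\item Draw $z_1,\ldots,z_k$ and decide whether a \emph{bonus} is granted. After
a pass, a fair coin decides. After a bet, first select $\alpha$ with probability
$|c_{b,\alpha}|/Z$ (and nothing with the remaining probability), and toss an
extra fair coin at each increment of each $z_i$. If $\alpha$ was selected and,
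for all $i$, exactly $\alpha_i$ of the $z_i$ extra coins show heads, the bonus
is granted iff $c_{b,\alpha}>0$. In all other cases a fair coin decides.
\item The controller takes as its payoff one of the numbers $x_i-z_i-\theta$ and
$z_i-x_i-\theta$, where $1\le i\le k$. With the bonus, it may take $1-\theta$
instead.
\end{enumerate}
Finitely many states suffice. Heads need to be counted only up to $\alpha_i+1$,
and $x,z$ are not stored, although the controller sees them in the history. The
$2k+1$ possible payoffs are the balances of $2k+1$ \emph{accounts}, each of
which changes by a fixed rational amount on each transition.

Define
\[
 \beta=\Ex\|x-z\|+\tfrac12\,3^{-k},\qquad
 \gamma=\frac{4^{-k}}{2Z},\qquad
 g_b(n)=\gamma\sum_{x\in\Nset^k,\ x_1=n}8^{-|x|}\max(F_b(x),0).
\]

\begin{lemma}\label{lem:round}
The number $\beta$ is rational. A strategy that marks with probability $q_n$
after seeing $x_1=n$ has expected payoff at most
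\[
 \beta-\theta+\sum_n\bigl((1-q_n)\,g_0(n)+q_n\,g_1(n)\bigr).
\]
Equality holds if the strategy is \emph{greedy}, that is, if it bets exactly
when $F_b(x)>0$ and takes the largest available payoff.
\end{lemma}
\begin{proof}
For $j\ge1$ we have $\Prb(|x_i-z_i|\ge j)=\frac43 2^{-j}$. So
$\Ex\|x-z\|=\sum_{j\ge1}\bigl(1-(1-\frac43 2^{-j})^k\bigr)$, which expands into
finitely many rational geometric series.

Since $x-z$ is an integer vector, the largest payoff is $\|x-z\|-\theta$,
increased by $1$ exactly when $x=z$ and the bonus is granted. Given $z$ and
$\alpha$, the extra coins match $\alpha$ with probability
$2^{-|z|}\prod_i\binom{z_i}{\alpha_i}$. So, given $z$, a bet yields the bonus
with probability $\frac12+2^{-|z|}F_b(z)/(2Z)$.

Let $\mu(x)=2^{-k-|x|}$ be the probability of drawing $x$. As
$\sum_x\mu(x)^2=3^{-k}$, always passing yields $\beta-\theta$. Betting at $x$
adds $\mu(x)^2\,2^{-|x|}F_b(x)/(2Z)=\gamma\,8^{-|x|}F_b(x)$, multiplied by the
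probability of choosing $b$ and then betting, given $x$.
\end{proof}

\paragraph{Counting the non-zeros}
Fix $D=D_c$. Split the $k$ variables into $\bar x\in\Nset^m$, whose first entry
is $x_1$, and $y,y'\in\Nset^{2e}$. Let $\kappa$ be $2$ plus the sum of the
absolute values of the coefficients of $D$, and let $M=\kappa(1+|\bar x|)$. Then
$D(\bar x)^2<M^{2e}$. For $b\in\{0,1\}$ put
\begin{equation}\label{eq:F}
 F_b=1-\Bigl(D(\bar x)^2-b-\sum_{i=0}^{2e-1}y_iM^i\Bigr)^2
      -\sum_{i=0}^{2e-1}(y_i+y_i'+1-M)^2 .
\end{equation}
The value $\max(F_b,0)$ is $1$ if $y$ lists the base-$M$ digits of
$D(\bar x)^2-b$ and $y'_i=M-1-y_i$ for all $i$. Otherwise it is $0$. For given
$\bar x$ there is exactly one such pair $(y,y')$, except when $b=1$ and
$D(\bar x)=0$, where there is none. The purpose of $y'$ is that
$|y|+|y'|=2e(M-1)$ whatever the digits are. Consequently
\[
 \sum_n g_0(n)=\gamma\,8^{-2e(\kappa-1)}\bigl(1-8^{-1-2e\kappa}\bigr)^{-m}
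\]
is rational, and $\delta(n):=g_0(n)-g_1(n)$ is non-negative and vanishes iff
$D(n,\cdot)$ has no zero. With $\theta=\beta+\sum_ng_0(n)$, the bound of
Lemma~\ref{lem:round} becomes
\begin{equation}\label{eq:loss}
 -\sum_n q_n\,\delta(n).
\end{equation}

\paragraph{From payoffs to frequencies}
Let the transitions of step~4 lead back to the start of the round. Choose
positive integers $B,\Lambda$ such that $pB\pm\Lambda\eta\in\{0,\ldots,B-1\}$
for every amount $\eta$ by which a transition changes an account. Subdivide each
transition by a chain of $B-1$ fresh states, labelled as follows.
\begin{itemize}
\item If the transition changes account $i$ by $\eta$ (possibly $0$), exactly
$pB+\Lambda\eta$ states of the chain carry $\ap{acc}_i$.
\item If it pays out account $i$, the last state of the chain carries
$\ap{end}$ and $\ap{pay}_i$.
\item If it marks the round, one state of the chain carries $\ap{mark}$.
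\end{itemize}
There are no other labels. In a round that pays out account $i$, the formula
$\varphi$ holds precisely at the positions labelled $\ap{acc}_i$. So a round
with $L$ positions and payoff $Y$ has exactly $pL+\Lambda Y$ positions
satisfying $\varphi$.

Let $L_j$ and $Y_j$ be the length and payoff of the $j$th round. Both are
$O(1+|x|+|z|)$ in absolute value, and under every strategy the pairs $(x,z)$ of
different rounds are independent and identically distributed with exponential
tails. Hence (F3) applies to the $Y_j$. Moreover, almost surely $L_N=o(N)$ and
the first $N$ rounds take $\Theta(N)$ steps. Therefore, almost surely,
\begin{equation}\label{eq:transfer}
 \Gf p\varphi\text{ holds}\iff\liminf_{N\to\infty}\frac1N\sum_{j\le N}Y_j\ge0 ,
\end{equation}
and $\neg\Gf1\neg\ap{mark}$ holds iff the marked rounds have positive upper
density.

\paragraph{Correctness}
We now prove the three items of Theorem~\ref{thm:lower}.

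For item~1, use~\eqref{eq:F} with the above $\theta$ and remove the choice
$b=0$. If $D$ has no zero, greedy play gives independent payoffs of mean $0$
by~\eqref{eq:loss}, so $\Gf p\varphi$ holds almost surely. Otherwise, under
every strategy each round has conditional expected payoff at most
$-\sum_n\delta(n)<0$. By (F3) and~\eqref{eq:transfer}, the formula then fails
almost surely.

For item~2, take instead $F_0=F_1=1-D(\bar x)^2$ and $\theta=\beta$. The maximal
expected payoff is positive if $D$ has a zero, and is $0$ otherwise. Label the
chains using $pB-\Lambda\eta$, so that $\neg\Gf p\varphi$ corresponds to
$\limsup_N\frac1N\sum_{j\le N}Y_j>0$. In the first case greedy play achieves
this almost surely. In the second case it has probability $0$ under every
strategy, by (F3).

For item~3, use~\eqref{eq:F} and its $\theta$ with both choices of $b$. Suppose
$\delta(n)=0$ for some $n$. Marking exactly when $x_1=n$ and playing greedily
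then satisfies both conjuncts almost surely. Suppose instead that $\delta(n)>0$
for all $n$, and take any strategy. Let $q_{j,n}$ be its marking probabilities
in round $j$, given the earlier rounds. By (F3) and~\eqref{eq:loss}, almost
surely
\[
 \sum_{j\le N}Y_j\le-\sum_n\delta(n)\sum_{j\le N}q_{j,n}+o(N).
\]
So almost every run satisfying $\Gf p\varphi$ has $\sum_{j\le N}q_{j,n}=o(N)$
for each $n$, and hence $\sum_{j\le N}\sum_n2^{-n-1}q_{j,n}=o(N)$. By (F3) the
last sum differs from the number of marked rounds by $o(N)$. The conjunction
therefore has probability $0$. This proves Theorem~\ref{thm:lower}.

\medskip
The round of item~2 with the original labelling also shows that it is
undecidable whether the lower frequency of $\varphi$ can be made strictly
greater than $p$ almost surely. This is the type of objective shown
Positivity-hard in~\cite{PB20}.

\section{Upper bounds for controller synthesis}\label{sec:upper}

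This section proves three theorems. The first matches the lower bounds above.

\begin{theorem}\label{thm:upper}
For every MDP and every fLTL formula $\psi$, the value $\val(\psi)$ is rational
and attained by a strategy. Controller synthesis is in $\Sigma^0_2$. It is in
$\Pi^0_1$ for positive formulas and in $\Sigma^0_1$ for negative formulas.
\end{theorem}

\begin{theorem}\label{thm:qual}
If all frequency bounds in $\psi$ are $0$ or $1$, then $\val(\psi)$ is
computable in time $|\mdp|^{O(1)}\cdot2^{2^{O(|\psi|)}}$. Controller synthesis
for these formulas is 2EXPTIME-complete.
\end{theorem}

Let $\psi^{\eps}$ arise from $\psi$ by adding $\eps$ to the bounds of the
positive frequency operators and subtracting it from those of the negative ones.
Bounds outside $[0,1]$ are still interpreted by~\eqref{eq:sem}. For $\eps>0$,
the formula $\psi^\eps$ implies $\psi$, which implies $\psi^{-\eps}$.

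\begin{theorem}\label{thm:approx}
Given an MDP, an fLTL formula $\psi$ and a rational $\eps>0$, one can compute a
rational $z$ with $\val(\psi^{\eps})\le z\le\val(\psi^{-\eps})$.
\end{theorem}

Fix $\mdp$, $\nu$, an initial state $s_{in}$ and $\psi$.
Section~\ref{sec:product} constructs a finite product MDP.
Section~\ref{sec:winning} reduces synthesis to reaching its ``winning''
components and characterises them. Section~\ref{sec:alg} shows how to test the
characterisation. The proofs of four lemmas are deferred to the appendix.

\subsection{The product}\label{sec:product}

As in~\cite{FK15}, the controller will eventually guess which frequency
subformulas hold. As in translations of LTL to limit-deterministic
automata~\cite{EKS20}, it will also guess which eventualities recur. In place of
Rabin automata we use truth assignments, which evolve deterministically
\emph{backwards} in time.

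Subformulas are understood as nodes of the syntax tree of $\psi$. Let
$\Gf{p_1}\varphi_1,\ldots,\Gf{p_d}\varphi_d$ be the frequency nodes. A
\emph{type} is a set of nodes, and $T$ is the set of all types. For
$I\subseteq\{1,\ldots,d\}$, let $\models_I$ be the semantics in which
$\Gf{p_i}\varphi_i$ is constantly true for $i\in I$ and constantly false
otherwise. Put $\tp_I(\omega)=\{\xi\mid\omega\models_I\xi\}$.

For $s\in S$ and $t\in T$ define the type $t'=g_s(t)$ from the leaves upwards.
Atomic propositions are evaluated in $\nu(s)$, and Boolean connectives within
$t'$. Further,
\begin{itemize}
\item $\X\xi\in t'$ iff $\xi\in t$;
\item $\xi\U\chi\in t'$ iff $\chi\in t'$, or both $\xi\in t'$ and $\xi\U\chi\in t$;
\item a frequency node is in $t'$ iff it is in $t$.
\end{itemize}
Then $\tp_I(\omega(k))=g_{s_k}(\tp_I(\omega(k+1)))$ for all $I$, $\omega$ and $k$.

A \emph{mode} is a pair $\mode=(I,B)$, where $B$ is a set of until nodes. The
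map $g^\mode_s$ is defined by the same recursion as $g_s$, except that
$\Gf{p_i}\varphi_i\in t'$ iff $i\in I$, and nodes of $B$ are never put in $t'$.
Let $\Safe_\mode$ be the set of types that contain no $\chi$ with
$\xi\U\chi\in B$.

The product $\mdp_\otimes$ has states $(s,O)$ and $(s,O,\mode)$ with
$O\subseteq T$. Intuitively, $O$ contains the acceptable types of the remaining
run. The initial state is $(s_{in},\{t\mid\psi\in t\})$. With probability
$\Delta(s,a)(s')$ we have the transitions
\begin{gather*}
 (s,O)\xrightarrow{a}(s',g_s^{-1}(O)),\qquad
 (s,O)\xrightarrow{(a,\mode)}(s',g_s^{-1}(O),\mode),\\
 (s,O,\mode)\xrightarrow{a}\bigl(s',(g^\mode_s)^{-1}(O\cap\Safe_\mode),\mode\bigr).
\end{gather*}
The product has size $|\mdp|\cdot2^{2^{O(|\psi|)}}$ and does not depend on the
bounds $p_i$.

\paragraph{Threads and resets}
Put $f_{(s,O,\mode)}=g^\mode_s$, and consider a path through states
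$q_0,q_1,\ldots$ of one mode $\mode=(I,B)$. A \emph{thread} along it is a
sequence of types with $t_k=f_{q_k}(t_{k+1})$ for all $k$. Two threads that
agree at some position agree at all earlier ones.

A history $h$ of length $n$ is a \emph{reset} if
$f_h=f_{q_0}\circ\cdots\circ f_{q_{n-1}}$ is constant. This constant is its
\emph{value}. A history that contains a reset is itself a reset. A run is
\emph{proper} if each of its suffixes begins with a reset. A proper run has a
unique thread, in which $t_k$ is the value of any reset starting at position
$k$.

Let $r(t)\in\{0,1\}^d$ have $r_i(t)=1$ iff $\varphi_i\in t$. On a proper run
put $A_n=\frac1n\sum_{k<n}r(t_k)$. Let $I^+$ consist of the $i\in I$ whose node
is positive, and $J$ of the $j\notin I$ whose node is negative. The set $\Win$
consists of the proper runs with
\[
 \liminf_n A_{n,i}\ge p_i\quad(i\in I^+),\qquad
 \liminf_n A_{n,j}<p_j\quad(j\in J).
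\]
Membership in $\Win$ does not depend on finite prefixes. A \emph{component} is a
MEC of $\mdp_\otimes$ that consists of states $(s,O,\mode)$ with
$O\ne\emptyset$ and contains a reset.

\begin{lemma}\label{lem:runs}
\begin{enumerate}
\item If a run of $\mdp_\otimes$ has a suffix that stays in a component and
belongs to $\Win$, then its projection to $\mdp$ satisfies $\psi$.
\item One can measurably assign a mode $\mode(\omega)$ to each run $\omega$ of
$\mdp$ so that the following holds for all $\omega\models\psi$ and all
sufficiently large $N$. The run of $\mdp_\otimes$ that follows $\omega$ and
enters $\mode(\omega)$ at position $N$ never has $O=\emptyset$, and its suffix
from $N$ belongs to $\Win$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\omega$ be the projection, let the mode $(I,B)$ be entered at position
$N$, and let $(t_k)_{k\ge N}$ be the thread. No $O_k$ is empty, since an empty
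set stays empty. If the segment from $k\ge N$ to $n$ is a reset, it maps any
element of $O_n$ to $t_k$. Hence $t_k\in O_k\cap\Safe_\mode$.

We show by induction on nodes $\xi$ that $t_k$ and $\tp_I(\omega(k))$ agree on
$\xi$ for all $k\ge N$. Take any node of $B$ in the subtree of $\xi$. Its right
argument is a proper descendant of $\xi$ and belongs to no $t_k$. By induction
this argument, and so the until node itself, is false under $\models_I$ from $N$
on. Thus, on the subtree of $\xi$, the sequence $\tp_I(\omega(k))$ obeys the
recursion $g^\mode$. The restriction of $g^\mode_s(t)$ to a subtree depends only
on the restriction of $t$ to it. Applying a reset that starts at $k$ therefore
gives the agreement.

In particular $\tp_I(\omega(N))\in O_N$, which means $\omega\models_I\psi$.
A second induction shows that, on all suffixes of $\omega$, $\models_I$ implies
$\models$ at positive nodes and $\models$ implies $\models_I$ at negative nodes.
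Only the frequency nodes indexed by $I^+$ and $J$ need an argument. For
$i\in I^+$, the true frequency of $\varphi_i$ is at least its frequency under
$\models_I$, which is at least $p_i$. For $j\in J$, it is at most the frequency
under $\models_I$, which is below $p_j$. Hence $\omega\models\psi$.

2. Let $I$ index the frequency nodes true on $\omega$, so that $\models_I$ and
$\models$ coincide on all its suffixes. Let $B$ contain the until nodes whose
right argument holds only finitely often. Take $N\ge1$ beyond all positions
where these arguments hold. From $N$ on, the true types form a thread and lie in
$\Safe_\mode$. Since $\omega\models\psi$, the true type at each position $k$
lies in $O_k$.

It remains to prove properness, as the frequency conditions then follow from the
choice of $I$. We claim that for each node $\xi$, each $k\ge N$ and all large
$n$, the type $g^\mode_{s_k}\circ\cdots\circ g^\mode_{s_{n-1}}(t)$ gives $\xi$
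its true value at $k$, whatever $t$ is. In the induction on $\xi$, the only
non-trivial case is an until node outside $B$. Its right argument holds at some
$k'\ge k$. For large $n$ both arguments are evaluated correctly at
$k,\ldots,k'$, and so the until node is evaluated correctly at $k$.
\end{proof}

\subsection{Properties of winning components}\label{sec:winning}

Fix a component $\comp$. Until Proposition~\ref{prop:reach}, states $s$,
histories and strategies are those of $\comp$. A strategy is \emph{proper} if
almost all its runs are.

Let $T_s$ be the set of values of resets starting in $s$. It is non-empty, and
$f_s(T_{s'})\subseteq T_s$ for every successor $s'$ of $s$. There are $\ell_0$
and $c_0>0$ such that, for all $s$ and $t\in T_s$, playing uniformly for
$\ell_0$ steps from $s$ yields a reset of value $t$ with probability at least
$c_0$. In particular, the uniform strategy is proper.

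For a history $h$ of length $n$, let $R(h,t)=\sum_{k<n}r(t_k)$, where $(t_k)$ is
the thread with $t_n=t$. For concatenated histories we have
\begin{equation}\label{eq:cocycle}
 R(h\cdot h',t)=R(h,f_{h'}(t))+R(h',t).
\end{equation}
A \emph{selector} $\tau$ assigns to each history ending in a state $s$ an
element of $T_s$. Ranging over all initial states, we define two subsets of
$[0,1]^d$:
\begin{itemize}
\item $P_n$ is the closed convex hull of the vectors $\Ex_\sigma A_n$, for
proper strategies $\sigma$;
\item $Q_n$ is the convex hull of the vectors $\Ex_\sigma R(h_n,\tau(h_n))/n$,
for strategies $\sigma$ and selectors $\tau$.
\end{itemize}
In $Q_n$ the controller thus chooses how the future turns out. This set is a
polytope, since deterministic strategies generate it. Put $P=\bigcap_nP_n$ and
$Q=\bigcap_nQ_n$.

Let $V_n(w)=n\max_{x\in P_n}w\cdot x$ and $U_n(w)=n\max_{y\in Q_n}w\cdot y$. By
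\eqref{eq:cocycle} and conditioning on a prefix, both are subadditive in $n$. By
Fekete's lemma, the limits
\[
 v(w)=\lim_n V_n(w)/n=\inf_n V_n(w)/n,\qquad
 u(w)=\lim_n U_n(w)/n=\inf_n U_n(w)/n
\]
exist. They are finite and sublinear in $w$, and
\begin{equation}\label{eq:support}
 P=\{x\mid\forall w:\ w\cdot x\le v(w)\},\qquad
 Q=\{y\mid\forall w:\ w\cdot y\le u(w)\}.
\end{equation}
So $P$ and $Q$ are non-empty compact convex sets with support functions $v$ and
$u$~\cite[\S13]{Roc70}. By~\eqref{eq:support}, all limit points of sequences
$x_n\in P_n$ lie in $P$, and likewise for $Q$.

The \emph{deviation} of a history from $x\in[0,1]^d$ is
\[
 \dev_x(h)=\max_{t\in T}\bigl\|R(h,t)-|h|\,x\bigr\| .
\]
It is at most $|h|$ and is subadditive under concatenation. It bounds the error
on $h$ regardless of how the run continues. The next two lemmas explain the
meaning of $P$ and $Q$.

\begin{lemma}\label{lem:P}
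For each $x\in P$ there is a sequence $\eps_n\to0$ such that, for every $n$ and
from every state, some strategy has $\Ex\,\dev_x(h_n)\le\eps_nn$.
\end{lemma}

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item Under every strategy, on almost every proper run all limit points of
$(A_n)$ lie in $Q$.
\item For each $y\in Q$ and $\eps>0$ there is $c>0$ such that, for all large $n$
and from every state, some strategy has $\Prb(\dev_y(h_n)\le\eps n)\ge c$.
\end{enumerate}
\end{lemma}

\begin{example}
For the server from the introduction, with $\ap b$ occurring infinitely often,
the frequency of $\ap a\U\ap b$ is $1/2$ throughout $P$ and ranges over $[0,1]$
in $Q$. To satisfy~\eqref{eq:example}, the server normally flushes regularly.
Occasionally, at a time $N$, it tries $K^2$ batches of length about $N/K$ and
gives up at the first failure. A failure costs only about $N/K$ positions. With
probability $2^{-K^2}$, independent of $N$, all batches succeed and the success
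rate rises to $1-O(1/K)$. The server repeats this until it works, and then
increases $K$.
\end{example}

The same scheme works in general. Let
$C=\{x\in[0,1]^d\mid x_i\ge p_i\text{ for all }i\in I^+\}$.

\begin{proposition}\label{prop:win}
The following are equivalent. If they hold, we call $\comp$ \emph{winning}.
\begin{enumerate}
\item From some state, some strategy has $\Prb(\Win)>0$.
\item $P\cap C\ne\emptyset$, and for each $j\in J$ there is $y^j\in Q\cap C$
with $y^j_j<p_j$.
\item From every state, some strategy has $\Prb(\Win)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly 3 implies 1. Assume 1. On a run in $\Win$, all limit points of $(A_n)$
lie in $C$, and for each $j\in J$ one of them has $j$th coordinate below $p_j$.
So Lemma~\ref{lem:Q}(1) provides the points $y^j$.

Next let $\eps>0$. By (F4) and prefix independence, some strategy has
$\Prb(\Win)>1-\eps$ from some state. Hence for each large $n$ there is $N$ such
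that, with probability above $1-\eps$, the segment from $n$ to $N$ is a reset
and $A_{n,i}\ge p_i-\eps$ for all $i\in I^+$. This event is determined by $h_N$.
Switching to the uniform strategy at time $N$ gives a point of $P_n$ with
$x_i\ge p_i-2\eps$ for all $i\in I^+$. Taking limit points as $n\to\infty$, and
then as $\eps\to0$, gives a point of $P\cap C$.

Now assume 2 and fix $x\in P\cap C$. Our strategy plays \emph{ordinary phases},
with finite \emph{attempts} inserted between some of them.

The $k$th ordinary phase follows the strategy of Lemma~\ref{lem:P} for $k$ steps
and then plays uniformly for $\ell_0$ steps. The uniform steps make the run
proper almost surely. Let $\delta_k\in[0,1]$ be the deviation of this phase from
$x$, divided by its length. Its conditional expectation is at most
$\eps_k+\ell_0/k$, so $\sum_{i\le k}\delta_i=o(k)$ almost surely by (F3). The
first $k$ phases thus have total deviation $o(k^2)$ and total length at least
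$k^2/2$, while the next one has length $O(k)$. Therefore, almost surely,
\begin{equation}\label{eq:ordinary}
 \sum_{i<n,\ i\text{ in an ordinary phase}}(r(t_i)-x)=o(n).
\end{equation}
If $J=\emptyset$, we make no attempts and are done.

Otherwise let $y(1),y(2),\ldots$ list the points $y^j$, each infinitely often.
The strategy keeps a \emph{level} $K$, initially $1$. When an ordinary phase
ends at time $N$, an attempt is launched provided that
\begin{itemize}
\item all earlier attempts together took at most $N/K$ steps, and
\item $L=\lfloor N/K\rfloor$ is positive and large enough for
Lemma~\ref{lem:Q}(2) with $y=y(K)$ and $\eps=1/K$.
\end{itemize}
The attempt consists of up to $K^2$ pieces of length $L$, each played by the
strategy of that lemma. A piece is \emph{good} if its deviation from $y(K)$ is
at most $L/K$. The attempt stops after the first piece that is not good. If all
$K^2$ pieces are good, it \emph{succeeds} and the level increases by one.

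As long as the level is $K$, another attempt is always eventually launched. Each
succeeds with conditional probability at least $c^{K^2}$, where $c>0$ depends
only on $K$. So almost surely every level is passed.

Consider a time $n$, and let $K$ be the level of the latest attempt launched so
far. Earlier attempts occupy at most $n/K$ positions. Apart from its completed
good pieces, the latest attempt occupies at most $L\le n/K$ positions.
By~\eqref{eq:ordinary}, $A_n$ is within $3/K+o(1)$ of the segment from $x$ to
$y(K)$. This segment lies in $C$, which gives the conditions for $I^+$.

At the end of a successful attempt we have $n=N+K^2L$ and $N\le2KL$, so
$\|A_n-y(K)\|\le3/K$. Each $y^j$ is therefore a limit point of $(A_n)$, which
gives the conditions for $J$.
\end{proof}

\begin{proposition}\label{prop:reach}
The value $\val(\psi)$ is attained, and equals the maximal probability of
reaching a winning component in $\mdp_\otimes$.
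\end{proposition}
\begin{proof}
Reach the winning components optimally, and then apply
Proposition~\ref{prop:win}(3). By Lemma~\ref{lem:runs}(1), the induced strategy
in $\mdp$ satisfies $\psi$ with at least the stated probability.

Conversely, take a strategy $\sigma$ in $\mdp$ and $\eps>0$. Let $\sigma_N$
follow $\sigma$ in $\mdp_\otimes$, and enter at position $N$ the most likely
value of $\mode(\omega)$ given $h_{N-1}$. By (F4), on almost every run this
guess is correct for all large $N$. So for some $N$, the conclusion of
Lemma~\ref{lem:runs}(2) holds under $\sigma_N$ with probability at least
$\Prb_\sigma(\psi)-\eps$. By (F1), almost every such run has a suffix in $\Win$
that stays in a MEC, and this MEC is a component.

Suppose that this happens with positive probability for a component $\comp$.
Condition on a suitable history, and replace the actions that do not belong to
$\comp$ by ones that do. This gives Proposition~\ref{prop:win}(1), so $\comp$ is
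winning.
\end{proof}

\subsection{The algorithms}\label{sec:alg}

The components and the sets $T_s$ can be found by graph search, tracking the map
$f_h\in T^T$ along a path. Note that $|T^T|=2^{2^{O(|\psi|)}}$. It remains to
test condition~2 of Proposition~\ref{prop:win}.

\paragraph{Arbitrary bounds}
For rational $w$, the number $U_n(w)$ is a computable rational, being a maximum
over finitely many deterministic strategies and selectors. The same is true of
$V_n(w)$. Unfold the first $n$ steps, then track the map $f_h$ of the subsequent
history until it becomes a constant $t$, and pay
$w\cdot R(h_n,t)+n\sum_i|w_i|\ge0$. The optimal payoff is computable by (F2).
Restricting to proper strategies does not change the supremum, since switching
to the uniform strategy late enough loses arbitrarily little.

Thus $u$ and $v$ can be approximated from above. The next lemma adds
approximation from below.

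\begin{lemma}\label{lem:computable}
Given a component and a rational vector $w$, the numbers $u(w)$ and $v(w)$ can
be computed to any prescribed precision.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first claim follows from Proposition~\ref{prop:reach} and (F2). These also
express ``$\val(\psi)\ge\vartheta$'' as a computable finite disjunction of
conjunctions of statements ``$\comp$ is winning''. It suffices to classify such
statements.

The set $P$ is the intersection of the half-spaces $w\cdot x\le V_n(w)/n$ with
$w$ rational. By compactness, it meets a rational polytope iff each finite
intersection of these half-spaces does. This is a $\Pi^0_1$ condition, and the
same applies to $Q$. The point $y^j$ exists iff, for some rational $\eta>0$, the
set $Q$ meets $C\cap\{y\mid y_j\le p_j-\eta\}$. So being winning is a
$\Sigma^0_2$ condition.

For positive formulas $J=\emptyset$, and the condition is $\Pi^0_1$. For
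negative formulas $C=[0,1]^d$, and the condition says that $u(-e_j)>-p_j$ for
all $j\in J$, where $e_j$ is the $j$th unit vector. This is $\Sigma^0_1$ by
Lemma~\ref{lem:computable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The Hausdorff distance of two compact convex subsets of $[0,1]^d$ is the largest
difference of their support functions on the sphere $\sum_i|w_i|=1$, and these
functions are $1$-Lipschitz in that norm. By Lemma~\ref{lem:computable}, we can
therefore search for rational polytopes $P',Q'\subseteq[0,1]^d$ within distance
$\eps$ of $P,Q$. Test condition~2 of Proposition~\ref{prop:win} with $P',Q'$ by
linear programming.

A component that is winning for $\psi^\eps$ passes the test. A component that
passes is winning for $\psi^{-\eps}$. Return the maximal probability of reaching
a component that passes.
\end{proof}

\paragraph{Bounds $0$ and $1$}
Replace each $\Gf0\xi$ by true, so that all $p_i$ equal $1$. Let $T^+$ be the
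set of types containing $\varphi_i$ for all $i\in I^+$.

We first test $P\cap C\neq\emptyset$. Let $Z_n$ be the set of pairs $(s,O)$ for
which the supremum, over proper strategies from $s$, of
\[
 \Prb(t_0\in O\text{ and }t_0,\ldots,t_{n-1}\in T^+)
\]
is $1$. The set $Z_0$ is computed by (F2), again tracking $f_h$. Further,
$(s,O)\in Z_{n+1}$ iff for some action all successors $s'$ satisfy
$(s',f_s^{-1}(O\cap T^+))\in Z_n$. The sets $Z_n$ decrease, so they stabilise
within $|\comp|\cdot2^{|T|}$ iterations.

Let $w$ be the indicator vector of $I^+$. Then $P$ meets $C$ iff $v(w)=|I^+|$,
that is, iff $V_n(w)=n|I^+|$ for all $n$. This holds iff the stable set contains
a pair $(s,T)$.

For the points $y^j$ we use a subset construction. Given $G\subseteq T$, the MDP
$\comp[G]$ has states $(s,O)$ with $O\subseteq T_s\cap G$. When $\comp$ moves
from $s$ to $s'$, it moves to
\[
 \bigl(s',\ f_s^{-1}(O)\cap T_{s'}\cap G\bigr).
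\]
A path or MEC of $\comp[G]$ is \emph{live} if all its sets $O$ are non-empty.
The threads of a path of $\comp[G]$ are those with $t_k\in O_k$ for all $k$.
Each element of the last set $O$ determines such a thread. A live path of
positive length \emph{forces} $H\subseteq T$ if all its threads visit $H$.

\begin{lemma}\label{lem:force}
Suppose all $p_i$ equal $1$, and let $H=\{t\mid\varphi_j\notin t\}$. There is
$y\in Q\cap C$ with $y_j<1$ iff some live MEC of $\comp[T^+]$ contains a path
forcing $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:qual}]
Forcing paths are found by graph search, as in the breakpoint
construction (see~\cite{CY95}). Along with $(s,O)$, track the subset of $O$ in
which the threads avoiding $H$ end, and look for a path on which it becomes
empty.

We can thus decide which components are winning, and then apply
Proposition~\ref{prop:reach}. Every step is polynomial in $|\mdp_\otimes|$ and
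$|T|^{|T|}$, which gives the time bound. Hardness already holds for
LTL~\cite{CY95}.
\end{proof}

\section{Conclusions}

Controller synthesis for fLTL has the complexity of LTL synthesis when the
frequency bounds are $0$ and $1$, and any further bound makes it undecidable.
By Theorem~\ref{thm:approx}, the obstacle is the exact comparison of frequencies
with their bounds. A tolerance in the bounds removes it, whereas by
Theorem~\ref{thm:lower} a tolerance in the probability does not.

We have not bounded the running time of the approximation procedure. It would
also be interesting to know how many until subformulas are needed for
undecidability. Our number depends on a universal Diophantine equation, while
the case of a single $\ap a\U\ap b$ studied in~\cite{BBPS19,PB20} is decidable.

\begin{thebibliography}{99}

\bibitem{BBPS19}
C.~Baier, N.~Bertrand, J.~Piribauer, and O.~Sankur.
Long-run satisfaction of path properties. In \emph{LICS}, 2019.

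\bibitem{BK08}
C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{Bel19}
P.~C.~Bell. Polynomially ambiguous probabilistic automata on restricted
languages. In \emph{ICALP}, 2019. arXiv:1902.09407.

\bibitem{BDL12}
B.~Bollig, N.~Decker, and M.~Leucker. Frequency linear-time temporal logic.
In \emph{TASE}, 2012. Erratum: arXiv:2010.00296.

\bibitem{BMM14}
P.~Bouyer, N.~Markey, and R.~M.~Matteplackel. Averaging in LTL.
In \emph{CONCUR}, 2014.

\bibitem{BBCFK14}
T.~Br\'azdil, V.~Bro\v{z}ek, K.~Chatterjee, V.~Forejt, and A.~Ku\v{c}era.
Markov decision processes with multiple long-run average objectives.
\emph{Logical Methods in Computer Science}, 10(1), 2014.

\bibitem{CY95}
C.~Courcoubetis and M.~Yannakakis. The complexity of probabilistic verification.
\emph{J.~ACM}, 42(4):857--907, 1995.

\bibitem{EKS20}
J.~Esparza, J.~K\v{r}et\'insk\'y, and S.~Sickert. A unified translation of
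linear temporal logic to $\omega$-automata. \emph{J.~ACM}, 67(6), 2020.

\bibitem{FK15}
V.~Forejt and J.~Kr\v{c}\'al. On frequency LTL in probabilistic systems.
In \emph{CONCUR}, pages 184--197, 2015. arXiv:1501.05561.

\bibitem{FKK15}
V.~Forejt, J.~Kr\v{c}\'al, and J.~K\v{r}et\'insk\'y. Controller synthesis for
MDPs and frequency LTL$_{\setminus\mathbf{GU}}$. In \emph{LPAR}, pages 162--177,
2015. arXiv:1509.04116.

\bibitem{Mat93}
Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{PB20}
J.~Piribauer and C.~Baier. On Skolem-hardness and saturation points in Markov
decision processes. In \emph{ICALP}, 2020. arXiv:2004.11441.

\bibitem{PB24}
J.~Piribauer and C.~Baier. Positivity-hardness results on Markov decision
processes. \emph{TheoretiCS}, 3, article 9, 2024.

\bibitem{Roc70}
R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Rog67}
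H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{THHY12}
T.~Tomita, S.~Hiura, S.~Hagihara, and N.~Yonezaki. A temporal logic with
mean-payoff constraints. In \emph{ICFEM}, 2012.

\bibitem{Vel15}
Y.~Velner. Robust multidimensional mean-payoff games are undecidable.
In \emph{FoSSaCS}, 2015. arXiv:1410.5703.

\bibitem{Wil91}
D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\appendix
\section{Details for the proofs in Section~\ref{sec:upper}}

Throughout the appendix, $\comp$ is a fixed component.

\subsection{Proof of Lemma~\ref{lem:P}}

Fix $\eps>0$. For each state, consider the distributions of $t_0$ under proper
strategies from that state. They form a bounded subset of a finite-dimensional
space. So finitely many proper strategies approximate all of them within total
variation distance $\eps/2$. At the cost of another $\eps/2$, each of these can
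be made to play uniformly after a fixed number of steps. Call the resulting
strategies \emph{closing}.

Closing strategies complete a reset in finite expected time. Let $\ell$ bound
the sum of this time and the expected time needed to move between any two states
of $\comp$. Choose $L\ge\ell/\eps$. Since $x\in P_L$, there is a finite mixture
of pairs $(s,\sigma)$, with $\sigma$ proper from $s$, for which
$\|\Ex A_L-x\|\le\eps$.

A \emph{trial} samples a pair $(s,\sigma)$, moves to $s$, and follows $\sigma$
for $L$ steps, producing a history $h$. It then plays a closing strategy that
approximates the behaviour of $\sigma$ after $h$, until a reset is complete. If
$t$ is the value of this reset, put $X=R(h,t)$. Then
$\|\Ex X-Lx\|\le2\eps L$. The steps of the trial outside $h$ are its
\emph{overhead}, and their expected number is at most $\eps L$.

Play trials one after another. The vectors $X_1,X_2,\ldots$ are independent and
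identically distributed. At most $n/L$ trials are complete at time $n$. In every
thread along $h_n$, the $L$ main steps of the $i$th complete trial contribute
exactly $X_i$. Hence $\dev_x(h_n)$ is at most
\[
 \max_{j\le n/L}\Bigl\|\sum_{i\le j}(X_i-Lx)\Bigr\|+L
 +(\text{overhead of the first }\lfloor n/L\rfloor+1\text{ trials}).
\]
By the strong law of large numbers and bounded convergence, this has expectation
at most $3\eps n+o(n)$. Since $\eps$ was arbitrary and there are finitely many
states, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:Q}}

We first show that for each $\eps>0$,
\begin{equation}\label{eq:conc}
 \Prb\bigl(R(h_n,t)/n\text{ has distance at least }\eps\text{ from }Q
 \text{ for some }t\in T_{s_n}\bigr)
\end{equation}
decays exponentially in $n$, uniformly over strategies and initial states.

The points of $[0,1]^d$ at distance at least $\eps$ from $Q$ form a compact set.
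It is covered by finitely many open half-spaces $w\cdot y>U_L(w)/L+\eta$ with
$\eta>0$. Fix one of them, and cut $h_n$ into blocks of length $L$ and a
remainder. For a block $h$ ending in $s$, put
$X_h=\max_{t\in T_s}w\cdot R(h,t)$. These variables are bounded and have
conditional expectation at most $U_L(w)$. By~\eqref{eq:cocycle}, their sum is at
least $w\cdot R(h_n,t)-O(1)$ for every $t\in T_{s_n}$. Azuma's inequality now
gives the claim.

On a proper run $t_n\in T_{s_n}$ and $A_n=R(h_n,t_n)/n$. So item~1 follows by
the Borel--Cantelli lemma.

For item~2, first let $y$ be an extreme point of $Q$. For each $n$ we have
$y\in Q_n$. So there is a finite mixture of triples $(s,\sigma,\tau)$ under
which $Y_n=R(h_n,\tau(h_n))/n$ has mean $y$. By the bound on~\eqref{eq:conc},
every weak limit point of the laws of $Y_n$ is supported on $Q$. It has mean
$y$, and $y$ is extreme, so it is the point mass at $y$. Thus $Y_n\to y$ in
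probability. For large $n$, some single triple therefore has
$\Prb(\|Y_n-y\|\le\eps/2)\ge1/2$.

Let $\ell_1$ be the number of states of $\comp$. From any state, play for
$n+\ell_1+\ell_0$ steps as follows. Try to follow a shortest path to $s$, which
succeeds with probability at least a fixed $c_1>0$. Then play $\sigma$ for $n$
steps, producing a history $h$, and play uniformly afterwards. With probability
at least $c_0$, the $\ell_0$ steps after $h$ form a reset of value $\tau(h)$. So
with probability at least $c_0c_1/2$, the deviation of the whole history from
$y$ is at most $\eps n/2+\ell_1+\ell_0$. For large $n$ this is at most $\eps n$.

A general $y\in Q$ is a finite convex combination $\sum_i\lambda_iy_i$ of
extreme points, with $\lambda_i>0$. Concatenate the strategies for the $y_i$,
with accuracy $\eps/2$ and lengths $\lfloor\lambda_in\rfloor$, and pad to length
$n$. The probabilities multiply and the deviation is subadditive.\qed

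\subsection{Proof of Lemma~\ref{lem:computable}}

It suffices to express $v(w)$ and $u(w)$ as suprema of computable families of
rationals. After an increasing affine change of scale, we may assume that the
\emph{reward} $w\cdot r(t)$ of each type lies in $[0,1]$. We drop $w$ from the
notation. The reward of a thread $t_0,\ldots,t_n$ is the sum of the rewards of
$t_0,\ldots,t_{n-1}$.

\paragraph{The number $v$}
Let $V_n^-$ be the minimum over initial states of the maximum over strategies of
the expected least reward of a thread along $h_n$. This is a computable
rational. Repeating optimal strategies $k$ times and then playing uniformly
gives $V_{kn}\ge kV_n^-$, so $V_n^-/n\le v$. Lemma~\ref{lem:P}, applied to a
point of $P$ of maximal reward, gives $V_n^-/n\to v$.

\paragraph{The number $u$}
We work in $\comp[T]$. The \emph{lift} from $t\in T_s$ of a path of $\comp$
starting in $s$ is the corresponding path of $\comp[T]$ from $(s,\{t\})$. For a
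live path $\pi$, let $\low(\pi)$ be the least reward of its threads. This is
non-negative and superadditive under concatenation.

For a live MEC $F$, let $W_\ell(F)$ be the minimum over its states of the
maximum, over strategies in $F$, of the expected value of $\low$ on the first
$\ell$ steps. Put $u^-=\sup_{F,\ell}W_\ell(F)/\ell$. As before
$U_{k\ell}\ge kW_\ell(F)$, so $u^-\le u$. We fix $0<\eps<1$ and prove
$u\le u^-+6\eps$ in three steps.

\emph{Step 1: one block.} For all large $\ell$, every strategy in a live MEC $F$
has, from every state, expected $\low$ at most $(u^-+\eps)\ell$ on $\ell$ steps.
Indeed, there is $\ell'$ such that this state can be reached from any state of
$F$ within $\ell'$ steps with probability at least $1-\eps/2$. The expectation
in question is therefore at most
\[
 W_{\ell+\ell'}(F)+\eps\ell/2\ \le\ u^-(\ell+\ell')+\eps\ell/2 .
\]
The same bound holds for arbitrary strategies in $\comp[T]$ if paths that do not
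lie in a live MEC count as $0$. To see this, replace the actions outside the MEC
by actions inside it.

\emph{Step 2: one window.} Fix such an $\ell$. A \emph{window} is a history of
$\comp$ made of $b$ blocks of length $\ell$. For each of its live lifts, sum
$\low$ over the $b$ blocks of the lift. The \emph{score} of the window is the
largest of these sums.

For $b$ large, Step~1, Azuma's inequality and (F1) show that with probability at
least $1-\eps$, all of the at most $|T|$ lifts have two properties. The blocks
inside live MECs contribute at most $(u^-+2\eps)b\ell$, and at most $\eps b$
blocks contain a transient step. Hence the expected score is at most
$(u^-+4\eps)b\ell$, for every strategy and initial state.

\emph{Step 3: averaging over scales.} Put $q=\lceil|T|/\eps\rceil$ and $L_0=1$.
For $i<q$ choose $\ell_i\ge L_i/\eps$ as in Step~1, then $b_i$ as in Step~2, and
put $L_{i+1}=b_i\ell_i$.

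Take a history $h_n$ and a thread $(t_k)$ along it with $t_n\in T_{s_n}$. For
$L\le k$ define
\[
 O_k(L)=\{t\in T_{s_k}\mid f_{s_{k-L}}\circ\cdots\circ f_{s_{k-1}}(t)=t_{k-L}\}.
\]
These sets increase with $L$. Call a position $k\ge L_q$ \emph{$i$-unstable} if
$O_k(L_i)\ne O_k(L_{i+1})$, and let $N_i$ be the number of such positions. Each
position is $i$-unstable for at most $|T|$ indices $i$. So
$\frac1q\sum_{i<q}N_i\le\eps n$.

Consider the window of length $L_{i+1}$ that starts at position $a$, where
$L_q\le a\le n-L_{i+1}$, and let $M_{i,a}$ be its score. Its lift from $t_a$ is
live and has the set $O_k(k-a)$ at position $k$. Suppose a block ends at a
position $k$ that is not $i$-unstable. Since $L_i\le k-a\le L_{i+1}$, this set
equals $O_k(L_i)$. All threads of the block then agree with our thread up to
position $k-L_i$. So our thread earns at most $\low+\eps\ell_i$ on this block.
On the whole window it earns at most
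\[
 M_{i,a}+\eps L_{i+1}+\ell_i\cdot(\text{number of $i$-unstable block ends}).
\]

Sum over $a$ and divide by $L_{i+1}$. All but $O(L_q)$ positions are counted in
exactly $L_{i+1}$ windows, and each position is a block end in at most $b_i$
windows. So the total reward of the thread is at most
$\sum_aM_{i,a}/L_{i+1}+\eps n+N_i+O(L_q)$. Averaging over $i<q$ gives the bound
\[
 \frac1q\sum_{i<q}\sum_a\frac{M_{i,a}}{L_{i+1}}+2\eps n+O(L_q),
\]
which no longer depends on the thread. Taking expectations and using Step~2, we
obtain $U_n\le(u^-+6\eps)n+O(L_q)$. Let $n\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:force}}

Suppose a live MEC of $\comp[T^+]$ contains a path forcing $H$. Play uniformly
in this MEC. By the ergodic theorem for finite Markov chains, there is $c>0$
such that, for large $n$, the expected number of disjoint occurrences of the
path before position $n$ is at least $cn$. Select any type from the set $O$
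reached at position $n$. Its thread stays in $T^+$ and visits $H$ in every
occurrence. This gives points of $Q_n\cap C$ with $j$th coordinate at most
$1-c$. Any limit point of them is as required.

Conversely, let $y\in Q\cap C$ and suppose that no live MEC contains a forcing
path. We show $y_j=1$. For each $n$, write $y\in Q_n$ as a finite mixture of
triples $(s,\sigma,\tau)$. Since $y\in C$, the selected thread almost surely has
$t_0,\ldots,t_{n-1}\in T^+$. The expected number of its visits to $H$ at these
positions is $(1-y_j)n$.

Put $b=\lceil\log^2n\rceil$. For each $k<n$ and $t\in T_{s_k}\cap T^+$, lift the
part of $h_n$ from position $k$ to $\comp[T^+]$, starting in $(s_k,\{t\})$. By
(F1) and a union bound, with probability $1-o(1)$ each of these at most $n|T|$
lifts has fewer than $b$ transient steps. We claim that the selected thread then
has fewer than $2b^{|T|}$ visits to $H$ before position $n$. The expected number
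of visits is therefore $o(n)$, and $y_j=1$ follows.

Assume there are at least $2b^{|T|}$ visits. For $i=0,\ldots,|T|$ we construct
an interval of positions below $n$ that contains $2b^{|T|-i}$ visits, together
with $i$ further threads of $\comp$ along it. These threads and the selected one
will be pairwise different at every position of the interval. For $i=|T|$ this
is impossible, which proves the claim.

The case $i=0$ is the assumption. Given the interval for $i<|T|$, let $k$ be its
first position and lift the interval from $(s_k,\{t_k\})$. The lift is live,
because the selected thread is one of its threads. Choose $b$ disjoint
subintervals, each beginning with a visit and containing $2b^{|T|-i-1}$ visits.
They have positive length, and one of them has no transient step. On that
subinterval the lift lies in a live MEC, so it has a thread avoiding $H$.

This new thread differs from the selected one at the first position of the
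subinterval, and hence at all later ones. Extended backwards, it has the value
$t_k$ at position $k$. The $i$ older threads have other values at $k$, so it
never meets them. This completes the construction.\qed

\end{document}
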